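\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\transp}{^{\!\top}}
\newcommand{\dd}{\,d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ppart}[1]{\smallskip\noindent\textit{#1}\ }
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
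\DeclareMathOperator{\Scal}{Scal}

\title{\textbf{Null Structure and Gaussian Regge Curvature\\ of Deep Random ReLU Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central limit theorem is proved for the intrinsic Regge curvature of the graph of a deep Gaussian ReLU network of width $H$, in every input dimension. For one layer, Nelson found fluctuations of order $H^{-1}$ with second-chaos limits. This behaviour does not survive composition. From depth two onwards the curvature, paired with a smooth test function, has order $H^{-1/2}$ and is asymptotically Gaussian. Its variance is given by Monge--Amp\`ere functionals of the infinite-width preactivations, and the limit is uniform over depths $L$ up to a small power of $H$. If $L\to\infty$ and only the first layer has biases, the curvature has order $\sqrt{L/H}$ and converges to a single Gaussian variable times an explicit positive density. Its local averages then share one random sign. The proofs rest on a linearisation theorem, derived from the null structure of the Einstein--Hilbert Lagrangian.
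\end{abstract}

\section{Introduction}

\subsection{The signed curvature of a deep random network}

A ReLU network is affine on each of its linear regions, but the metric that it induces on the input space is in general not flat. The regions are glued along their walls, and the angles around a face of codimension two need not add up to $2\pi$. For a network with random weights, how large is this curvature, what is its law, and what does depth do to it?

Fix $D\ge2$, $\beta_0>0$ and $\beta\ge0$. The network of width $H$ and depth $L$ is defined for $x\in\RR^D$ by
\begin{equation}\label{eq:net}
z^1(x)=W^1x+\beta_0b^1,\qquad
\phi^\ell(x)=\sqrt{2/H}\,\bigl(z^\ell(x)\bigr)_+,\qquad
z^{\ell+1}(x)=W^{\ell+1}\phi^\ell(x)+\beta b^{\ell+1}.
\end{equation}
Here $z^\ell(x)\in\RR^H$, and all entries of the $W^\ell$ and $b^\ell$ are independent standard Gaussians. The graph $x\mapsto(\sqrt\kappa\,x,\phi^L(x))$ induces the piecewise-constant metric
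\begin{equation}\label{eq:metric}
g=\kappa I+(D\phi^L)\transp D\phi^L,\qquad 0<\kappa\le K/H,
\end{equation}
where $K$ is fixed. The term $\kappa I$ keeps $g$ non-degenerate and does not affect the limits. The curvature of $g$ is carried by the faces $B$ of codimension two, called \emph{bones}. If $\varepsilon_B$ is $2\pi$ minus the sum of the dihedral angles at $B$, the curvature measure of Regge~\cite{Regge} and of Cheeger, M\"uller and Schrader~\cite{CMS} is
\begin{equation}\label{eq:mu}
\mu(\psi):=\sum_B\varepsilon_B\int_B\psi\dd\mathrm{vol}_g .
\end{equation}

For $L=1$ and $\kappa=2/(H\sigma_w^2)$, the metric~\eqref{eq:metric} is a constant multiple of the one studied by Nelson~\cite{Nelson}. He shows that orientation parity removes the mean and the first Hoeffding component of the curvature, leaving fluctuations of order $H^{-1}$ with a second-chaos limit. (For $D\ge3$ his limit theorem weights the bones by Euclidean volume; in the plane the two weightings agree.) The last problem posed in~\cite{Nelson} is to determine what happens for deep networks, and in particular whether the scale $H^{-1}$ and the absence of first-order terms persist. We solve this problem for the measure~\eqref{eq:mu} in every dimension. Neither feature persists.

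\subsection{Linearisation and the curvature of a single neuron}

To first order in $h$, the scalar curvature of $I+h$ is $\partial_i\partial_jh_{ij}-\Delta\tr h$. For $\psi\in C_c^\infty(\RR^D)$ it is therefore natural to compare $\mu(\psi)$ with
\begin{equation}\label{eq:lin}
\cL(\psi):=\frac12\int (g-I):S_\psi\dd x,\qquad S_\psi:=\nabla^2\psi-(\Delta\psi)I .
\end{equation}
The metric is an average over the neurons of the last layer, and it is a martingale in the depth. Hence $\cL(\psi)$ splits into martingale differences, one for each neuron. A neuron with preactivation $z$ contributes $H^{-1}M_\psi(z_+)$, conditionally centred, where
\begin{equation}\label{eq:M}
M_\psi(f):=\int\nabla f\transp S_\psi\nabla f\dd x .
\end{equation}
For smooth $f$, integration by parts gives
\begin{equation}\label{eq:MA}
M_\psi(f)=\int\psi\,\bigl((\Delta f)^2-|\nabla^2f|^2\bigr)\dd x,
\end{equation}
which in the plane is twice the Monge--Amp\`ere measure of $f$. A ramp in the first layer is a single fold, so $M_\psi$ vanishes on it. A preactivation in the second layer is already bent in many directions, and $M_\psi$ does not vanish. This is the source of the change at depth two.

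The difficulty is to prove that $\cL(\psi)$ really is the leading term. At fixed depth, $g$ jumps by about $H^{-1}$ across each of about $H$ hypersurfaces. The quadratic part of the curvature thus puts about $H^{-2}$ on each of about $H^2$ bones. The triangle inequality bounds it only by $O(1)$, far above the scale $H^{-1/2}$ that has to be resolved.

Two cancellations close the gap. The quadratic part annihilates infinitesimal changes of coordinates, so it is controlled by the linearised Riemann tensor in the Sobolev space of order $-1$ (Lemma~\ref{lem:comp}). That tensor is again a sum of martingale differences. Each of them is essentially quadratic in the oscillation of a gradient, and the gradients are H\"older continuous of order $1/2$ down to the scale $H^{-1}$. This is just enough to make the Sobolev norm of order $H^{-1/2}$, up to small losses (Lemma~\ref{lem:sobolev}).

\subsection{Main results}

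We prove four results. Let $Z^\ell$ be the infinite-width preactivation of layer $\ell$, that is, the centred Gaussian field with covariance
\begin{equation}\label{eq:kernel}
K_1(x,y)=\ip xy+\beta_0^2,\qquad K_{\ell+1}(x,y)=2\,\EE\bigl[Z^\ell(x)_+Z^\ell(y)_+\bigr]+\beta^2,
\end{equation}
and put
\begin{equation}\label{eq:sigma}
v_\ell(\psi):=\EE\bigl[M_\psi(Z^\ell_+)^2\bigr],\qquad \sigma_L(\psi)^2:=\sum_{\ell=2}^Lv_\ell(\psi).
\end{equation}

Firstly, the curvature is Gaussian from depth two onwards. Theorem~\ref{thm:clt} provides an absolute constant $c>0$ such that every non-zero $\psi\in C_c^\infty(\RR^D)$ has $\sigma_2(\psi)>0$ and
\[
d_{\mathrm{Kol}}\Bigl(\frac{\sqrt H\,\mu(\psi)}{\sigma_L(\psi)},\,\Norm(0,1)\Bigr)\le CH^{-1/100}
\qquad\text{for all }2\le L\le H^c .
\]

Secondly, large depth makes the curvature coherent across the input space. If $\beta=0$ and $L\to\infty$ with $L\le H^c$, Theorem~\ref{thm:deep} shows that, jointly over finitely many test functions,
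\begin{equation}\label{eq:profile}
\sqrt{\frac HL}\,\mu(\psi)\xrightarrow{d}\gamma\int\psi\,\mathsf m\dd x,\qquad
\mathsf m(x):=\frac{(D-1)(D-2)}{|x|^2+\beta_0^2}+\frac{2(D-1)\beta_0^2}{(|x|^2+\beta_0^2)^2},
\end{equation}
with one standard Gaussian $\gamma$. Since $\mathsf m>0$, such a network is positively curved on average in all of finitely many given regions, or negatively curved in all of them. Each alternative has limiting probability $1/2$.

Thirdly, both limits come from a linearisation theorem. For every $\tau>0$, and depths up to a small power of $H$, Theorem~\ref{thm:lin} bounds $\EE\sup_\psi|\mu(\psi)-\cL(\psi)|$ by $CH^{-2/3+\tau}$. The supremum is over the unit ball of $C^2$ with supports in a fixed ball.

Finally, one consequence of parity does survive. When $\beta>0$, the curvature has mean zero at every finite width and depth (Proposition~\ref{prop:parity}). The symmetry responsible reverses a neuron together with its outgoing weights.

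\subsection{Relation to the literature}

The closest work is~\cite{Nelson}, whose deterministic counterpart is~\cite{NelsonA}. Proposition~\ref{prop:parity} extends its sign-flip argument. Its limit theorems use the conditional Wishart law of the metric around a bone of a single layer, and our limit theorems do not use them.

For smooth activations, the geometry induced by a random network has been studied by mean-field methods~\cite{Poole,Amari}. Zavatone-Veth, Yang, Rubinfien and Pehlevan~\cite{ZV} compute Ricci scalars of shallow smooth networks, and point out that their framework does not apply directly to ReLU networks. Results on the geometry of random ReLU networks concern chiefly unsigned quantities, such as region counts, wall volumes and length distortion~\cite{HR,HJR,OH}. The fields $Z^\ell$ are the Gaussian limits of~\cite{Neal,Lee,Matthews}, with the arc-cosine kernels of~\cite{ChoSaul}. Large-depth limit theorems for functionals of these fields appear in~\cite{DMM}. The curvature studied here vanishes at infinite width, and its order $\sqrt{L/H}$ agrees with the r\^ole of $L/H$ as an effective depth~\cite{Hanin}. We know of no earlier limit theorem for the Regge curvature of a network with more than one layer.

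On the analytic side, Christiansen~\cite{Christiansen} proved that the curvature of a mollified Regge metric converges to~\eqref{eq:mu}. Lemma~\ref{lem:walls} is his computation, and Lemma~\ref{lem:smooth} makes the convergence quantitative on our random complex. Error estimates for the distributional curvature of Regge metrics are given in~\cite{GN,GNSW}. They assume shape-regular triangulations, which our complexes are not. Lemma~\ref{lem:comp} is a quantitative instance of the compensated compactness of Murat and Tartar~\cite{Murat,Tartar}. The weak form~\eqref{eq:M} of the Hessian determinant, and the critical r\^ole of the H\"older exponent $1/2$, are familiar from the study of isometric embeddings and the Monge--Amp\`ere equation~\cite{CDS,LP}.

\medskip
Section~\ref{sec:model} fixes the model and notation, and Section~\ref{sec:local} contains the deterministic estimates. Section~\ref{sec:regular} proves the parity identity and uniform bounds on the network. The linearisation theorem is proved in Section~\ref{sec:lin} and the limit laws in Section~\ref{sec:limit}. Section~\ref{sec:remarks} lists what remains open.

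\section{Model and standing assumptions}\label{sec:model}

\subsection{The polyhedral complex and its curvature}

A \emph{neuron} is a pair $u=(\ell,k)$. Its preactivation is $z_u=z^\ell_k$, and its \emph{gate} at $x$ is $\one\{z_u(x)>0\}$. A \emph{face} is a non-empty level set of the map $x\mapsto(\operatorname{sgn}z_u(x))_u\in\{-1,0,1\}^{LH}$. Each layer cuts every face of the preceding layers by $H$ affine functions. The faces are therefore relatively open convex polyhedra forming a polyhedral complex (cf.~\cite{GL}), and the first $\ell$ layers produce at most $(2H+1)^{D\ell}$ of them. Faces of codimension $0$, $1$ and $2$ are \emph{cells}, \emph{walls} and \emph{bones}.

\begin{definition}
The metric $g$ is constant on each cell. The \emph{dihedral angle} of a cell at an adjacent bone $B$ is the opening angle of its image in $\RR^D/TB$, for the quotient metric. The \emph{deficit} $\varepsilon_B$ is $2\pi$ minus the sum of these angles. As $\phi^L$ is continuous, all adjacent cells induce the same volume on $B$, and $\mu$ is the signed measure~\eqref{eq:mu}.
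\end{definition}

Suppose that only two neurons $u,v$ have zeros in some open ball, and that $u$ is not in a later layer than $v$. All other gates are constant in the ball, so there
\begin{equation}\label{eq:model}
z_u=a,\qquad z_v=a'+\alpha a_+,\qquad \phi^L=\phi_0+p\,(z_u)_++q\,(z_v)_+ .
\end{equation}
Here $a,a',\phi_0$ are affine, $\alpha\in\RR$ and $p,q\in\RR^H$. Extending~\eqref{eq:model} to $\RR^D$ and using~\eqref{eq:metric} defines the \emph{two-neuron model} $g^*$ of the ball. If at most one neuron has zeros, we may take $q=0$. We write $N_r^\ell(x)$ for the number of neurons in layers $1,\dots,\ell$ that have a zero in the open ball $B(x,r)$, and $N_r(x):=N_r^L(x)$.

\subsection{Homogeneous coordinates and conventions}

Let $w_k^\ell$ be the $k$-th row of $(W^\ell,b^\ell)$, and let $\cF_\ell$ be the $\sigma$-field generated by the first $\ell$ layers. Write $\hat x=(x,1)\in\RR^{D+1}$, and let $\mathsf e$ be the row vector $(0,\dots,0,1)$. Put $A^0:=\diag(I,\beta_0)$ and
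\[
\zeta^\ell_k(x):=w_k^\ell A^{\ell-1}(x).
\]
For $\ell\ge1$, let $A^\ell(x)$ be the $(H+1)\times(D+1)$ matrix whose $k$-th row is $\sqrt{2/H}\,\one\{z^\ell_k(x)>0\}\,\zeta^\ell_k(x)$ for $k\le H$, and whose last row is $\beta\mathsf e$. By induction,
\[
z_k^\ell(x)=\zeta_k^\ell(x)\hat x,\qquad A^\ell(x)\hat x=(\phi^\ell(x),\beta).
\]
The matrix $A^\ell$ is constant on the faces of the first $\ell$ layers. On cells, the first $D$ coordinates of $\zeta^\ell_k$ form $\nabla z^\ell_k$, and we use them to define $\nabla z_k^\ell$ everywhere. Set
\[
\Sigma^\ell(x):=A^\ell(x)\transp A^\ell(x),\qquad \bar\Sigma^\ell:=\diag(I,\beta_0^2+\ell\beta^2),
\]
and let $G^\ell$ be the upper left $D\times D$ block of $\Sigma^\ell$. Then $g=\kappa I+G^L$ on cells, and we write $h:=g-I$.

For a standard Gaussian row $w$, a vector $n\neq0$ and a matrix $M$, the symmetry $w\mapsto-w$ gives
\begin{equation}\label{eq:sym}
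2\,\EE\bigl[\one\{wn>0\}(wM)\transp(wM)\bigr]=M\transp M .
\end{equation}
At almost every point where $A^{\ell-1}(x)\hat x\ne0$ we therefore have
\begin{equation}\label{eq:mart}
G^\ell-G^{\ell-1}=\frac2H\sum_{k=1}^H\Bigl(\bigl(\nabla(z_k^\ell)_+\bigr)^{\otimes2}-\EE\bigl[\bigl(\nabla(z_k^\ell)_+\bigr)^{\otimes2}\bigm|\cF_{\ell-1}\bigr]\Bigr).
\end{equation}

\begin{definition}[Standing conventions]\label{def:conv}
Fix $R>0$ and write $\Omega_j:=B(0,R+j)$. Test functions are supported in $\Omega_0$. We take $c\in(0,1/100]$, put $\Lambda:=H^c$, and assume $L\le\Lambda$. Constants $C,c_0,c_1$ may depend on $D,\beta_0,\beta,K,R,c$ and, in Section~\ref{sec:limit}, on $\psi$. They never depend on $H$, $L$ or the layer. We write
\[
X\prec Y\quad\text{if}\quad X\le C\Lambda^{p}\,Y\text{ for an absolute constant }p .
\]
In proofs, $c$ is as small and $H$ as large as needed. In particular $\log H\prec1$.
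\end{definition}

Matrices carry the Frobenius norm, and $\|\cdot\|_{(s)}$ is the norm of the $L^2$-Sobolev space of order $s$ on $\RR^D$. We fix an even smooth probability density $\rho$ supported in the unit ball, and write $\rho_r:=r^{-D}\rho(\cdot/r)$. For a metric or tensor field, a subscript $r$ denotes convolution with $\rho_r$.

\section{Local geometry, null structure and smoothing}\label{sec:local}

Nothing in this section is random. Repeated tensor indices are summed, and $\xi\odot v:=\xi\otimes v+v\otimes\xi$.

\subsection{The Einstein identity and a compensated estimate}

For a symmetric matrix field $h$, put $\Gamma_{a,ij}:=\frac12(\partial_ih_{aj}+\partial_jh_{ai}-\partial_ah_{ij})$. For a positive-definite matrix $\gamma$ with inverse $(\gamma^{ij})$, define
\begin{align*}
V^a_\gamma(\partial h)&:=\sqrt{\det\gamma}\,(\gamma^{ij}\gamma^{ap}-\gamma^{ia}\gamma^{jp})\,\Gamma_{p,ij},\\
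Q_\gamma(\partial h)&:=\sqrt{\det\gamma}\,\gamma^{ij}\gamma^{ap}\gamma^{bq}\,(\Gamma_{p,ib}\Gamma_{q,ja}-\Gamma_{p,ij}\Gamma_{q,ab}).
\end{align*}
The curvature density of a smooth metric $g=I+h$ is given by the classical identity~\cite[\S93]{LL}
\begin{equation}\label{eq:einstein}
s(g):=\tfrac12\Scal(g)\sqrt{\det g}=\tfrac12\,\partial_a\bigl[V^a_g(\partial h)\bigr]+\tfrac12\,Q_g(\partial h).
\end{equation}
At the identity, $V_I^a(\partial h)=\partial_ih_{ai}-\partial_a\tr h$. The linearised Riemann tensor is, up to a constant factor,
\[
(\inc h)_{ijab}:=\partial_i\partial_ah_{jb}+\partial_j\partial_bh_{ia}-\partial_i\partial_bh_{ja}-\partial_j\partial_ah_{ib}.
\]
It vanishes on symmetric gradients $\nabla X+(\nabla X)\transp$, and $\int h:S_\psi=-\frac12\ip{(\inc h)_{ijij}}{\psi}$.

We write $Q_\gamma(\cdot\,,\cdot)$ for the symmetric bilinear form of $Q_\gamma$. The notation $\xi\otimes n$ stands for the array $\partial_ih_{ab}=\xi_in_{ab}$.

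\begin{lemma}\label{lem:null}
For all $\xi,v\in\RR^D$ and every symmetric matrix $n$, we have $Q_\gamma\bigl(\xi\otimes(\xi\odot v),\,\xi\otimes n\bigr)=0$.
\end{lemma}

\begin{proof}
By a linear change of coordinates we may assume $\gamma=I$. The two arguments have symbols $\Gamma_{a,ij}=v_a\xi_i\xi_j$ and $\Gamma'_{a,ij}=\frac12(\xi_in_{aj}+\xi_jn_{ai}-\xi_an_{ij})$. Then
\begin{gather*}
\Gamma_{a,ib}\Gamma'_{b,ia}=\Gamma'_{a,ib}\Gamma_{b,ia}=\tfrac12\ip v\xi\,\xi\transp n\xi,\\
\Gamma_{a,ii}\Gamma'_{b,ab}=\tfrac12\ip v\xi\,|\xi|^2\tr n,\qquad
\Gamma'_{a,ii}\Gamma_{b,ab}=\ip v\xi\bigl(\xi\transp n\xi-\tfrac12|\xi|^2\tr n\bigr).
\end{gather*}
The two products in the first line have the same sum as the two in the second.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\psi\in C_c^2(\Omega_0)$, and let $\gamma(x)$ be a smooth metric with $\frac12I\preceq\gamma\preceq2I$ on $\Omega_0$. Every smooth compactly supported symmetric field $h$ satisfies
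\[
\Bigl|\int\psi\,Q_{\gamma}(\partial h)\dd x\Bigr|\le C\,\|\psi\|_{C^2}\bigl(1+\|\gamma\|_{C^2(\Omega_0)}\bigr)^2\Bigl(\|h\|_{(1/2)}^2+\|\inc h\|_{(-1)}^2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $P_\xi$ be the orthogonal projection onto $\xi^\perp$. Split $h=h^\circ+h'$, where $\widehat{h'}(\xi)=\hat h(\xi)$ for $|\xi|\le1$ and $\widehat{h'}(\xi)=P_\xi\hat h(\xi)P_\xi$ for $|\xi|>1$. The matrix $\hat h-P_\xi\hat hP_\xi$ has the form $\xi\odot v$. Hence $h^\circ=\nabla X+(\nabla X)\transp$ for a vector field $X$ lying in all Sobolev spaces. Contracting $(\widehat{\inc h})_{ijab}$ with $\xi_i\xi_a/|\xi|^2$ gives $-|\xi|^2(P_\xi\hat hP_\xi)_{jb}$. It follows that
\[
\|h^\circ\|_{(1/2)}+\|h'\|_{(1/2)}\le C\|h\|_{(1/2)},\qquad \|h'\|_{(1)}\le C\bigl(\|h\|_{(0)}+\|\inc h\|_{(-1)}\bigr).
\]

Write $\psi\,Q_\gamma(\partial m,\partial n)=\mathsf B^{ij}(x)[\partial_im,\partial_jn]$, and let $\mathfrak b(m,n)$ be its integral. The coefficients satisfy $\|\mathsf B\|_{C^2}\le C\|\psi\|_{C^2}(1+\|\gamma\|_{C^2})^2$. We have
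\[
\mathfrak b(h,h)=\mathfrak b(h^\circ,h+h')+\mathfrak b(h',h'),
\]
and the last term is at most $C\|\mathsf B\|_{C^0}\|h'\|_{(1)}^2$ in modulus. With $n:=h+h'$, integration by parts gives
\[
\mathfrak b(h^\circ,n)=-\int\mathsf B^{ij}[\partial_i\partial_jh^\circ,n]\dd x-\int(\partial_j\mathsf B^{ij})[\partial_ih^\circ,n]\dd x .
\]
The first integrand is a homogeneous differential operator of order three applied to $X$. Its symbol is a multiple of $\xi_i\xi_j\mathsf B^{ij}(x)[\xi\odot v,n]$, which vanishes identically by Lemma~\ref{lem:null}. So this integrand is zero. Multiplication by a $C^1$ function is bounded on the Sobolev space of order $1/2$. The second integral is therefore at most $C\|\mathsf B\|_{C^2}\|\partial h^\circ\|_{(-1/2)}\|n\|_{(1/2)}\le C\|\mathsf B\|_{C^2}\|h\|_{(1/2)}^2$.
\end{proof}

\subsection{The linearised curvature of a ramp}

For a Lipschitz function $f$, define the distribution $\mathcal M(f):=\inc(\nabla f\otimes\nabla f)$. Adding an affine function to $f$ changes $\nabla f\otimes\nabla f$ by a symmetric gradient. If $f$ depends on one linear coordinate only, $\nabla f\otimes\nabla f$ is itself a symmetric gradient. Hence, for affine $a,a'$ and $\alpha\in\RR$,
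\begin{equation}\label{eq:fold}
\mathcal M(f+a')=\mathcal M(f),\qquad \mathcal M(a'+\alpha a_+)=0,\qquad M_\psi(a_+)=0 .
\end{equation}

\begin{lemma}\label{lem:ramp}
Suppose that $|\nabla f|\le P$ and $|\nabla f(y)-\nabla f(y')|\le\mathsf o$ almost everywhere in $B=B(x,r)$. Then
\[
\bigl|(\mathcal M(f_+)*\rho_r)(x)\bigr|\le Cr^{-2}\begin{cases}\mathsf o^2&\text{if $f$ has no zero in $B$,}\\ P\mathsf o&\text{in all cases.}\end{cases}
\]
\end{lemma}

\begin{proof}
For any field $m$, $|(\inc m*\rho_r)(x)|$ is at most $Cr^{-2}$ times the average of $|m|$ on $B$. Let $a$ be the affine function with $a(x)=f(x)$ whose gradient is the average of $\nabla f$ on $B$. Then $|\nabla f-\nabla a|\le\mathsf o$ and $|f-a|\le r\mathsf o$ in $B$.

If $f$ has no zero, then $\mathcal M(f_+)$ equals $0$ or $\mathcal M(f-a)$ in $B$, which gives the first bound. In general $\mathcal M(f_+)=\mathcal M(f_+)-\mathcal M(a_+)$, and
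\[
\bigl|(\nabla f_+)^{\otimes2}-(\nabla a_+)^{\otimes2}\bigr|\le2P\mathsf o+|\nabla a|^2\,\one\{|a|\le r\mathsf o\}.
\]
If $\nabla a\neq0$, the slab $\{|a|\le r\mathsf o\}$ fills a fraction at most $C\mathsf o/|\nabla a|$ of $B$. The second bound follows.
\end{proof}

\subsection{Smoothing a wall or a bone}

The next lemma is contained in~\cite{Christiansen}. We include a proof in our normalisation.

\begin{lemma}\label{lem:walls}
Let $g^*$ be a two-neuron model~\eqref{eq:model}, and let $\delta>0$.
\begin{enumerate}[label=(\roman*)]
\item If $q=0$, then $g^*_\delta$ is flat.
\item If $\nabla a\wedge\nabla a'\ne0$, then $g^*$ has a single bone $T=\{a=a'=0\}$. The density $s(g_\delta^*)$ is invariant along $T$. Its integral over a plane orthogonal to $T$ is $\varepsilon_T\sqrt{\det(g^*|_T)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case~(ii), put the origin on $T$ and use orthonormal coordinates $(y,t)\in T^\perp\times T$. Write
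\[
g^*=\ip{\mathsf T\,dt}{dt}+2\ip{\vartheta}{dt}+\gamma^*,
\]
where $\vartheta$ is a vector of one-forms and $\gamma^*$ is a quadratic form, both in $y$ alone. The restriction of $g^*$ to each wall is the same from both sides. Hence $\mathsf T$ is constant and $\vartheta$ is closed in the sense of distributions, so $\vartheta_\delta=df$ for a smooth map $f(y)$. Completing the square gives
\[
g_\delta^*=\bigl\langle\mathsf T\,d(t+\mathsf T^{-1}f),\,d(t+\mathsf T^{-1}f)\bigr\rangle+\gamma ,
\]
where $\gamma$ is a smooth metric on $T^\perp$. Thus $g^*_\delta$ is the product of a flat space with $(T^\perp,\gamma)$, and $s(g_\delta^*)=s(\gamma)\sqrt{\det\mathsf T}$. The same computation, with the wall in place of $T$ and a line in place of $T^\perp$, proves~(i). By~(i), $s(\gamma)$ has compact support.

The walls cut $T^\perp$ along four rays. At distance more than $\delta$ from the rays, $\gamma$ is the quotient metric of the corresponding cell. Consider the $\delta$-strip around a ray with direction $e$, far from the origin. There $\gamma$ depends only on the coordinate normal to $e$, and $\gamma(e,e)$ is constant. So the one-form $\gamma(e,\cdot)$ is closed and $e$ is a Killing field, whence $e$ is parallel.

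Along a large circle, take a vector field that equals $e$ in each strip and turns from one ray to the next across each sector. It has winding number one. Relative to parallel transport, it turns through the sum of the dihedral angles. The Gauss--Bonnet theorem gives $\int s(\gamma)\dd y=\varepsilon_T$.
\end{proof}

\section{Antipodal parity and uniform regularity}\label{sec:regular}

\subsection{Parity at arbitrary depth}

Counting faces and bounding $|D\phi^L|$ by the product of the weight norms gives
\begin{equation}\label{eq:crude}
|\mu|(\Omega_0)\le C(2H+1)^{2DL}\Bigl(1+\prod_{\ell=1}^L|W^\ell|\Bigr)^{D-2}.
\end{equation}
In particular $|\mu|(\Omega_0)$ has moments of all orders.

\begin{proposition}\label{prop:parity}
If $\beta>0$, then $\EE[\mu(\Omega)]=0$ for all $H$ and $L$ and every bounded Borel set $\Omega$.
\end{proposition}

\begin{proof}
With all gates frozen, the preactivations are affine functions. Their constant terms are an invertible triangular image of the biases, and so have a joint density given the weights. Almost surely, therefore, for every choice of gates, any of these functions that have a common zero have independent gradients. The bones are then exactly the faces on which two neurons vanish. Thus $\mu(\Omega)$ is a sum of integrable terms $Y_{uv}$, one for each pair of neurons.

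Suppose that $u$ is not in a later layer than $v$. Negate the incoming weights and the bias of $v$, and also its outgoing weights. This preserves the law of the network. For the later layers, it replaces $(z_v)_+$ by $\min(z_v,0)$. If $v$ is in the last layer, the same is true up to a reflection that does not change $g$. On $\{z_v=0\}$ no preactivation changes. So the bones of the pair $u,v$ and their volumes are unchanged, and near them the term $q(z_v)_+$ in~\eqref{eq:model} becomes $q\min(z_v,0)$.

On each side of $\{z_u=0\}$ there are two sectors, and the change exchanges their constant metrics. For any constant metric the two sectors have supplementary angles, since together they fill a half-space. The four old angles and the four new angles thus add up to $4\pi$. Hence $Y_{uv}$ changes sign, and $\EE[Y_{uv}]=0$.
\end{proof}

\subsection{Uniform bounds on the network}

From now on Definition~\ref{def:conv} is in force and $\beta\ge0$. Put $\omega(x,y):=(|x-y|+H^{-1})^{1/2}$.

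\begin{lemma}\label{lem:regular}
There are events $\cE_0\supseteq\cE_1\supseteq\dots\supseteq\cE_L=:\cE$, with $\cE_\ell\in\cF_\ell$, $\PP(\cE_0)=1$ and $\PP(\cE^c)\le e^{-\Lambda^2}$, such that on $\cE_\ell$, for all $x,y\in\Omega_6$ and $k\le H$,
\begin{align}
|\Sigma^\ell(x)-\bar\Sigma^\ell|&\prec H^{-1/2},&
|\Sigma^\ell(x)-\Sigma^\ell(y)|&\prec H^{-1/2}\omega(x,y),\label{eq:regS}\\
|\zeta^\ell_k(x)|&\le C\Lambda^3,&
|\zeta_k^\ell(x)-\zeta_k^\ell(y)|&\prec\omega(x,y).\label{eq:regz}
\end{align}
In particular, on $\cE_\ell$ and throughout $\Omega_6$,
\begin{equation}\label{eq:ell}
c_0I\preceq\Sigma^\ell\preceq C\Lambda I,\qquad G^\ell\preceq2I .
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction. The constants in each step depend only on~\eqref{eq:ell}, which is clear for $\ell=0$.

Condition on $\cF_{\ell-1}$ and work on $\cE_{\ell-1}$. Write $A=A^{\ell-1}$, $w_k=w_k^\ell$ and $z_k=z_k^\ell$. By~\eqref{eq:ell}, $|A|\le C\Lambda^{1/2}$, and the map $x\mapsto A(x)\hat x$ is $2$-Lipschitz and bounded away from zero on $\Omega_6$. So $z_k(x)$ has a density bounded by $C$. The gates of $z_k$ at $x$ and $y$ differ with probability equal to $1/\pi$ times the angle between $A(x)\hat x$ and $A(y)\hat y$. This is at most $C|x-y|$.

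Fix an $H^{-1}$-net of $\Omega_6$ with at most $CH^D$ points. Let $\mathcal A$ consist of the values of $A$ on $\Omega_6$ and their differences. By the bound on the number of faces, $\log\#\mathcal A\le CL\log H\le\Lambda^2$. We can therefore take union bounds, over net points and elements of $\mathcal A$, of events of probability $e^{-c_1\Lambda^3}$. Let $\cE_\ell$ be the part of $\cE_{\ell-1}$ on which the following three properties hold. Their total failure probability over all layers is at most $e^{-\Lambda^2}$.

\ppart{(a) Size of the rows.}
By Gaussian tails, $|w_kM|\le\Lambda^2|M|$ for all $k$ and all $M\in\mathcal A$. In particular $|\zeta_k^\ell|\le C\Lambda^3$, and $z_k$ is $C\Lambda^3$-Lipschitz on $\Omega_6$.

\ppart{(b) Number of changing gates.}
By Chernoff's bound, for all net points $x_0$ and dyadic $t\in[H^{-1},1]$, at most $\Lambda^3Ht$ indices $k$ have $|z_k(x_0)|\le t$. If the gates at $x$ and $y$ differ, then $z_k$ vanishes on the segment between them. Then $|z_k(x_0)|\le C\Lambda^3\omega(x,y)^2$ at the net point nearest to $x$. Hence, for all $x,y\in\Omega_6$, at most $C\Lambda^6H\omega(x,y)^2$ gates differ.

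\ppart{(c) Concentration.}
For $M,M'\in\mathcal A$ put $m:=\max(|M|,|M'|)$ and
\[
X_k:=\one\{z_k(x)>0\}(w_kM)^{\otimes2}-\one\{z_k(y)>0\}(w_kM')^{\otimes2}.
\]
We require that for all $x,y\in\Omega_6$ and $M,M'\in\mathcal A$,
\begin{equation}\label{eq:conc}
\Bigl|\frac2H\sum_kX_k-\bigl(M\transp M-M'^{\top}M'\bigr)\Bigr|\le C\Lambda^{10}H^{-1/2}\,m\bigl(|M-M'|+m\,\omega(x,y)\bigr).
\end{equation}
First let $x,y$ be net points. The variables $X_k$ are independent, and~\eqref{eq:sym} gives their mean. Truncate $X_k$ to the event that $|w_kM|\le\Lambda^2|M|$ and $|w_kM'|\le\Lambda^2|M'|$. This moves the mean by at most $m^2/H$. The truncated variable is bounded by $2\Lambda^4m^2$, and its $L^2$ norm is at most $Cm|M-M'|+C\Lambda^4m^2|x-y|^{1/2}$. Bernstein's inequality~\cite[Section~2.8]{BLM}, applied entrywise, gives~\eqref{eq:conc} outside an event of probability $e^{-c_1\Lambda^3}$.

For general $x,y$, move to the nearest net points while keeping $M,M'$ fixed. By~(b) this changes at most $C\Lambda^6$ terms, and by~(a) each changes by at most $2\Lambda^4m^2$. Since $\omega\ge H^{-1/2}$, \eqref{eq:conc} follows.

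\ppart{Conclusion.}
Taking $y=x$ and $M'=0$ in~\eqref{eq:conc} gives
\begin{equation}\label{eq:iso}
\Bigl|\frac2H\sum_k\one\{z_k(x)>0\}(w_kM)^{\otimes2}-M\transp M\Bigr|\le C\Lambda^{10}H^{-1/2}|M|^2 .
\end{equation}
With $M=A(x)$, this shows that $\Sigma^\ell(x)-\bar\Sigma^\ell$ changes by at most $C\Lambda^{11}H^{-1/2}$ in each layer. This proves the first bound in~\eqref{eq:regS}, and hence~\eqref{eq:ell}.

Next split $A^\ell(x)-A^\ell(y)$ into a change of $A$ with the gates of $x$, and a change of gates with $A(y)$ fixed. Apply~\eqref{eq:iso} with $M=A(x)-A(y)$ to the first part, and (a) and~(b) to the second. We obtain
\[
|A^\ell(x)-A^\ell(y)|\le(1+C\Lambda^{10}H^{-1/2})\,|A(x)-A(y)|+C\Lambda^6\omega(x,y).
\]
Since $L\le\Lambda$, iteration gives $|A^\ell(x)-A^\ell(y)|\le C\Lambda^7\omega(x,y)$ in every layer. Together with~(a), this proves~\eqref{eq:regz}.

Finally, take $M=A(x)$ and $M'=A(y)$ in~\eqref{eq:conc}. It shows that $\Sigma^\ell(x)-\Sigma^\ell(y)$ changes by at most $C\Lambda^{18}H^{-1/2}\omega(x,y)$ in each layer, which proves the second bound in~\eqref{eq:regS}.
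\end{proof}

\begin{lemma}\label{lem:small}
Let $B(x,r)\subseteq\Omega_6$.
\begin{enumerate}[label=(\roman*)]
\item For all $n\ge1$ and $\ell\le L$, we have $\PP\bigl(\cE_\ell\cap\{N_r^\ell(x)\ge n\}\bigr)\le(C\Lambda^4Hr)^n$.
\item Let $0<\theta<1$. The probability that $\cE$ holds, and that two distinct neurons $u,v$ have zeros in $B(x,r)$ and satisfy $|\nabla z_u(x)\wedge\nabla z_v(x)|\le\theta$, is $\prec H^2r^2\theta^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the good event, a neuron with a zero in the ball has $|z_u(x)|\le C\Lambda^3r$. Given $\cF_{j-1}$, the vectors $(\nabla z^j_k(x),z^j_k(x))$, $k\le H$, are independent Gaussians. By~\eqref{eq:ell} their covariance is at least $c_1I$ on $\cE_{j-1}$. Successive conditioning bounds the probability for $n$ given neurons by $(C\Lambda^3r)^n$. There are at most $(LH)^n$ choices, which proves~(i).

For~(ii), let $u$ come first. The wedge condition implies that $|\nabla z_u(x)|\le\theta^{1/2}$ or $|\ip{\nabla z_v(x)}{e}|\le\theta^{1/2}$, where $e$ is a unit vector orthogonal to $\nabla z_u(x)$ and determined by it. Given $z_u(x)$, or $z_v(x)$, the corresponding gradient still has covariance at least $c_1I$. Each alternative thus contributes a further factor $C\theta^{1/2}$.
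\end{proof}

\section{Quantitative linearisation theorem}\label{sec:lin}

Write $\EE_\cE[X]:=\EE[\one_\cE X]$, and fix
\[
\delta:=H^{-200}.
\]
Let $\chi$ be a fixed smooth cut-off, equal to $1$ on $\Omega_1$ and supported in $\Omega_2$, and put $\tilde h:=\chi h_\delta$. By~\eqref{eq:regS}, on $\cE$ and in $\Omega_6$,
\begin{equation}\label{eq:regh}
|h|\prec H^{-1/2},\qquad |h(x)-h(y)|\prec H^{-1/2}\omega(x,y).
\end{equation}
Moreover $h$ is constant on $B(x,r)$ if $N_r(x)=0$. We shall repeatedly combine Lemma~\ref{lem:small}(i) with the inequality
\begin{equation}\label{eq:elem}
(r+H^{-1})\min(1,Hr)\le2r .
\end{equation}

\subsection{Sobolev bounds}

\begin{lemma}\label{lem:sobolev}
\begin{enumerate}[label=(\roman*)]
\item For $x\in\Omega_4$, we have $\EE_\cE|\partial h_\delta(x)|\prec1$ and $\EE_\cE\bigl[|\partial h_\delta(x)|^2\one\{N_\delta(x)\ge2\}\bigr]\prec1$.
\item $\EE_\cE\|\tilde h\|_{(1/2)}^2\prec H^{-1}$.
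\item $\EE_\cE\|\inc\tilde h\|_{(-1)}^2\prec H^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ppart{(i)}
By~\eqref{eq:regh}, $|\partial h_\delta(x)|\prec(H\delta)^{-1}\one\{N_\delta(x)\ge1\}$ on $\cE$. Lemma~\ref{lem:small}(i) gives both claims. It also gives $\EE_\cE|\partial h_\delta(x)|^2\prec(H\delta)^{-1}$.

\ppart{(ii)}
For $x\in\Omega_4$ and $|t|\le1$, \eqref{eq:regh} and~\eqref{eq:elem} give $\EE_\cE|h(x+t)-h(x)|^2\prec|t|/H$. Combining this with the last bound in~(i), we get for $x\in\Omega_3$
\[
\EE_\cE|h_\delta(x+t)-h_\delta(x)|^2\prec H^{-1}\min\bigl(|t|,\,|t|^2/\delta\bigr).
\]
Integration against the Gagliardo kernel $|t|^{-D-1}$ gives $\prec H^{-1}\log(1/\delta)$. The $L^2$ part of the norm, and the terms coming from $\chi$, are covered by the first bound in~\eqref{eq:regh}.

\ppart{(iii), one neuron.}
Fix $x\in\Omega_4$ and $\delta\le r\le1$. Put $Y_k^\ell:=\bigl(\mathcal M((z_k^\ell)_+)*\rho_r\bigr)(x)$ and $N:=N_r^{\ell-1}(x)$. We claim that
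\begin{equation}\label{eq:oneneuron}
\EE\bigl[\one_{\cE_{\ell-1}}|Y_k^\ell|^2\bigr]\prec r^{-2}.
\end{equation}
If $N=0$, then $z_k^\ell$ is affine in $B(x,r)$, and $Y_k^\ell=0$ by~\eqref{eq:fold}. If $N=1$, then $z_k^\ell$ has the form $a'+\alpha a_+$ in the ball. Again $Y_k^\ell=0$, unless $z_k^\ell$ has a zero there.

On $\cE_\ell$, Lemma~\ref{lem:ramp} applies with $P\prec1$ and $\mathsf o^2\prec r+H^{-1}$, by~\eqref{eq:regz}. Therefore
\[
r^4|Y_k^\ell|^2\prec(r+H^{-1})^2\,\one\{N\ge2\}+(r+H^{-1})\,\one\{N\ge1\}\,\one\{|z_k^\ell(x)|\le C\Lambda^3r\}.
\]
The variable $N$ is $\cF_{\ell-1}$-measurable, and $z_k^\ell(x)$ has a bounded conditional density on $\cE_{\ell-1}$. By Lemma~\ref{lem:small}(i) and~\eqref{eq:elem}, each term on the right has expectation $\prec r^2$ on $\cE_{\ell-1}$.

The event $\cE_{\ell-1}\setminus\cE_\ell$ has probability at most $e^{-\Lambda^2}$. Since $G^{\ell-1}\preceq2I$ on $\cE_{\ell-1}$, we have $\EE[\one_{\cE_{\ell-1}}|Y_k^\ell|^4]\le Cr^{-8}$. By Cauchy--Schwarz this event is negligible, and~\eqref{eq:oneneuron} is proved.

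\ppart{(iii), all neurons.}
By~\eqref{eq:mart}, on $\cE$,
\[
(\inc h*\rho_r)(x)=\frac2H\sum_{\ell,k}\one_{\cE_{\ell-1}}\bigl(Y_k^\ell-\EE[Y_k^\ell\mid\cF_{\ell-1}]\bigr).
\]
The $LH$ summands are orthogonal. Hence
\begin{equation}\label{eq:scale}
\EE_\cE\bigl|(\inc h*\rho_r)(x)\bigr|^2\prec H^{-1}r^{-2}\qquad(x\in\Omega_4,\ \delta\le r\le1).
\end{equation}

\ppart{(iii), summation over scales.}
Let $T:=\inc h_\delta$. The difference $\inc\tilde h-\chi T$ consists of terms $\partial(\partial\chi\,h_\delta)$ and $\partial^2\chi\,h_\delta$. On $\cE$, its norm of order $-1$ is $\prec H^{-1/2}$.

To bound $\chi T$, let $f=\chi f_0$ with $\|f_0\|_{(1)}\le1$, and put $r_j:=2^{-j}$. Then
\[
f=f*\rho_1*\rho_1+\sum_{j\ge0}f*(\rho_{r_{j+1}}-\rho_{r_j})*(\rho_{r_{j+1}}+\rho_{r_j}).
\]
The function $f*(\rho_{r_{j+1}}-\rho_{r_j})$ is supported in $\Omega_3$ and has $L^2$ norm at most $Cr_j$. Pairing with $T$ gives
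\[
\|\chi T\|_{(-1)}\le C\sum_{j\ge0}r_j\|T*\rho_{r_j}\|_{L^2(\Omega_3)}\le C\sum_{j\ge0}r_j\bigl\|\inc h*\rho_{\max(r_j,\delta)}\bigr\|_{L^2(\Omega_4)} .
\]
By Minkowski's inequality and~\eqref{eq:scale},
\[
\bigl(\EE_\cE\|\chi T\|_{(-1)}^2\bigr)^{1/2}\prec H^{-1/2}\sum_{j\ge0}\frac{r_j}{\max(r_j,\delta)}\prec H^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The smoothing error}

Let $\mathcal T$ be the set of $\psi\in C_c^\infty(\Omega_0)$ with $\|\psi\|_{C^2}\le1$.

\begin{lemma}\label{lem:smooth}
We have $\displaystyle\EE_\cE\sup_{\psi\in\mathcal T}\Bigl|\int\psi\,s(g_\delta)\dd x-\mu(\psi)\Bigr|\prec H^{-2}$.
\end{lemma}

\begin{proof}
Put $\nu:=s(g_\delta)\,dx-\mu$, $\lambda:=H^{-150}$ and $\theta:=H^{-8}$. We work on $\cE$, where $g$ is uniformly close to $I$. For $x,y\in\Omega_2$ and $N:=N_{2\lambda}(x)$,
\begin{equation}\label{eq:localcrude}
|s(g_\delta)(y)|\le C\delta^{-2}\one\{N_\delta(y)\ge2\},\qquad
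|\mu|\bigl(B(x,\lambda)\bigr)\le C\,9^N\lambda^{D-2}\one\{N\ge2\}.
\end{equation}
The first indicator comes from Lemma~\ref{lem:walls}(i). For the second bound, note that at most $3^N$ faces meet the ball, and that each dihedral angle is at most $\pi$.

By Lemma~\ref{lem:small}(i), the bounds~\eqref{eq:localcrude} imply $\EE_\cE|\nu|(\Omega_1)\prec H^2$. Replacing $\psi$ by $\psi*\rho_\lambda$ thus costs $\prec H^2\lambda$, uniformly over $\mathcal T$. It remains to show that $\EE_\cE|(\nu*\rho_\lambda)(x)|\prec H^{-2}$ for $x\in\Omega_0$. There is no contribution from $N\le1$. If $N=2$, the metric in $B(x,2\lambda)$ is a two-neuron model, and $|\nabla z_u\wedge\nabla z_v|=|\nabla a\wedge\nabla a'|$ is constant in this ball. We distinguish three cases.

\ppart{At least three neurons.}
By~\eqref{eq:localcrude} and Lemma~\ref{lem:small}(i), the event $\{N\ge3\}$ contributes $\prec\delta^{-2}(H\lambda)^3=H^{-47}$.

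\ppart{Two nearly parallel neurons.}
Suppose that $N=2$ and $|\nabla a\wedge\nabla a'|\le\theta$. For $s(g_\delta)$, apply Lemma~\ref{lem:small}(ii) with radius $\delta$ at each $y\in B(x,\lambda)$. For $\mu$, apply it with radius $2\lambda$ at $x$. By~\eqref{eq:localcrude}, both contributions are $\prec H^2\theta^{1/2}=H^{-2}$.

\ppart{Two transverse neurons.}
Suppose that $N=2$ and $|\nabla a\wedge\nabla a'|>\theta$. Both sides of $\{a=0\}$ meet $B(x,2\lambda)$, so by~\eqref{eq:regz} the model functions $z_u,z_v$ are $C\Lambda^3$-Lipschitz on all of $\RR^D$. If $s(g^*_\delta)(y)\ne0$, both have zeros within $\delta$ of $y$, so $|z_u(y)|+|z_v(y)|\prec\delta$. On the side of $\{a=0\}$ containing $y$, they are affine functions that vanish on the bone $T$, and the wedge of their gradients exceeds $\theta$. Hence $s(g^*_\delta)$ is supported within a distance $d\prec\delta/\theta$ of $T$. In particular $d<\lambda$.

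If $T$ misses $B(x,2\lambda)$, then $\nu$ vanishes on $B(x,\lambda)$. Otherwise all four cells of the model meet $B(x,2\lambda)$. Then $g^*$ is close to $I$ everywhere, and $|s(g^*_\delta)|\le C\delta^{-2}$. By Lemma~\ref{lem:walls}(ii), the curvature measure of the model is the push-forward of $s(g_\delta^*)\,dy$ under orthogonal projection onto $T$. Since $\rho_\lambda$ is $C\lambda^{-D-1}$-Lipschitz,
\[
|(\nu*\rho_\lambda)(x)|\le C\,\lambda^{D-2}\cdot\delta^{-2}d^2\cdot d\,\lambda^{-D-1}\prec\delta\,\theta^{-3}\lambda^{-3}.
\]
As $\PP(\cE\cap\{N=2\})\prec H^2\lambda^2$, this case contributes $\prec H^2\delta\theta^{-3}\lambda^{-1}=H^{-24}$.
\end{proof}

\subsection{The linearisation theorem}

\begin{theorem}[Linearisation]\label{thm:lin}
For every $\tau>0$ there is $c>0$, depending only on $\tau$, such that for all $1\le L\le H^c$,
\[
\EE\sup_{\psi\in\mathcal T}|\mu(\psi)-\cL(\psi)|\le CH^{-2/3+\tau}.
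\]
The constant $C$ depends only on $D,\beta_0,\beta,K,R$ and $\tau$.
\end{theorem}

\begin{proof}
It suffices to show that the left side is $\prec H^{-2/3}$. By~\eqref{eq:crude}, and the analogous bound on $|g|$, the supremum has $L^2$ norm at most $\exp(C\Lambda\log H)$. Since $\PP(\cE^c)\le e^{-\Lambda^2}$, the event $\cE^c$ is negligible. All bounds below hold on $\cE$, uniformly over $\psi\in\mathcal T$.

By Lemma~\ref{lem:smooth} and~\eqref{eq:einstein}, we may replace $2\mu(\psi)$ by
\begin{equation}\label{eq:split}
-\int\nabla\psi\cdot V_{g_\delta}(\partial h_\delta)\dd x+\int\psi\,Q_{g_\delta}(\partial h_\delta)\dd x .
\end{equation}
We freeze the coefficients at an intermediate scale. Let $\gamma:=g_r$ with $r:=H^{-1/3}$. By~\eqref{eq:regh}, on $\Omega_0$,
\begin{equation}\label{eq:freeze}
|\gamma-I|\prec H^{-1/2},\qquad|g_\delta-\gamma|\prec H^{-2/3},\qquad|\partial\gamma|\prec H^{-1/3},\qquad|\partial^2\gamma|\prec1 .
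\end{equation}

\ppart{The quadratic term.}
If $N_\delta(x)\le1$, then $h$ has at most one jump in $B(x,\delta)$, across a hyperplane with some normal $\xi$. The jump has the form $\xi\odot v$, so $\partial h_\delta(x)$ is a multiple of $\xi\otimes(\xi\odot v)$. By Lemma~\ref{lem:null}, both $Q_{g_\delta}$ and $Q_\gamma$ vanish on it. Hence
\[
|Q_{g_\delta}(\partial h_\delta)-Q_\gamma(\partial h_\delta)|\prec H^{-2/3}\,|\partial h_\delta|^2\,\one\{N_\delta\ge2\},
\]
which has expectation $\prec H^{-2/3}$ by Lemma~\ref{lem:sobolev}(i). On the support of $\psi$ we have $h_\delta=\tilde h$. Lemma~\ref{lem:comp} and~\eqref{eq:freeze} give
\[
\Bigl|\int\psi\,Q_\gamma(\partial h_\delta)\dd x\Bigr|\prec\|\tilde h\|_{(1/2)}^2+\|\inc\tilde h\|_{(-1)}^2 .
\]
By Lemma~\ref{lem:sobolev}(ii)--(iii), this has expectation $\prec H^{-1}$.

\ppart{The divergence term.}
Replacing $V_{g_\delta}$ by $V_\gamma$ in~\eqref{eq:split} costs $\prec H^{-2/3}\int_{\Omega_0}|\partial h_\delta|$. By Lemma~\ref{lem:sobolev}(i) its expectation is $\prec H^{-2/3}$. To replace $V_\gamma$ by $V_I$, integrate the derivative off $h_\delta$. By~\eqref{eq:freeze} and~\eqref{eq:regh}, the cost is $\prec H^{-1/3}H^{-1/2}$. What remains is
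\[
-\int\nabla\psi\cdot V_I(\partial h_\delta)\dd x=\int h_\delta:S_\psi\dd x .
\]
This differs from $2\cL(\psi)$ by at most $C\|h_\delta-h\|_{L^1(\Omega_0)}$. Since $h_\delta(x)=h(x)$ unless $N_\delta(x)\ge1$, the expectation of this error is $\prec\delta$.
\end{proof}

\section{Gaussian limit law and coherence at large depth}\label{sec:limit}

\subsection{The limiting variance}

The fields~\eqref{eq:kernel} can be realised as
\[
Z^{\ell+1}(x)=\mathcal W\bigl(\sqrt2\,Z^\ell(x)_+\bigr)+\beta b,
\]
where $\mathcal W$ is an isonormal Gaussian process on the $L^2$ space carrying $Z^\ell$, and $b$ is an independent standard Gaussian. As $Z^\ell(x)$ has no atom at zero, induction shows that $Z^\ell$ is continuously differentiable in mean square, and that $\nabla Z^\ell_+=\one\{Z^\ell>0\}\nabla Z^\ell$. We use a version in $W^{1,2}_{\mathrm{loc}}$, so that $M_\psi(Z^\ell_+)$ is defined. The row vector $\bar\zeta^\ell(x):=(\nabla Z^\ell(x),\,Z^\ell(x)-\ip{x}{\nabla Z^\ell(x)})$ satisfies
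\begin{equation}\label{eq:limitrec}
\bar\zeta^{\ell+1}(x)=\mathcal W\bigl(\sqrt2\,\one\{Z^\ell(x)>0\}\bar\zeta^\ell(x)\bigr)+\beta b\,\mathsf e .
\end{equation}
By~\eqref{eq:sym}, $\bar\zeta^\ell(x)$ has covariance $\bar\Sigma^{\ell-1}$. In particular $\nabla Z^\ell(x)\sim\Norm(0,I)$ and $v_\ell(\psi)\le C$.

\begin{proposition}\label{prop:positive}
Let $a(x)=\ip wx+\beta_0b$ and $a'(x)=\ip{w'}x+\beta_0b'$ be independent first-layer preactivations. For every non-zero $\psi\in C_c^\infty(\RR^D)$,
\[
v_2(\psi)\ge2\,\EE\Bigl[|w\wedge w'|^2\Bigl(\int_{\{a=a'=0\}}\psi\dd\mathcal H^{D-2}\Bigr)^2\Bigr]>0 .
\]
\end{proposition}

\begin{proof}
Write $Z=Z^2$. We have $M_\psi(Z)=M_\psi(Z_+)+M_\psi((-Z)_+)$, and the two terms have the same law. So $4v_2(\psi)\ge\EE[M_\psi(Z)^2]$.

Since $\int\tr S_\psi=0$, the variable $M_\psi(Z)$ is centred. Also
\[
\EE[\nabla Z(x)\otimes\nabla Z(y)]=2\,\EE[\one\{a(x)>0\}\one\{a(y)>0\}\,w\otimes w].
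\]
Wick's formula therefore gives
\[
\EE[M_\psi(Z)^2]=8\,\EE\Bigl[\Bigl(\int\one\{a>0\}\one\{a'>0\}\,w\transp S_\psi w'\dd x\Bigr)^2\Bigr].
\]
Polarise~\eqref{eq:MA} and apply it to mollifications of $a_+$ and $a'_+$. The coarea formula identifies the inner integral as $|w\wedge w'|\int_{\{a=a'=0\}}\psi\dd\mathcal H^{D-2}$. This proves the first inequality.

If the bound were zero, then by continuity $\psi$ would integrate to zero over every flat of codimension two. Its Fourier transform would then vanish on every two-dimensional subspace, so $\psi=0$.
\end{proof}

\begin{lemma}\label{lem:variance}
For $2\le\ell\le L$, let $Y^\ell:=M_\psi((z_1^\ell)_+)$. Then
\[
\EE\bigl|\one_{\cE_{\ell-1}}\Var(Y^\ell\mid\cF_{\ell-1})-v_\ell(\psi)\bigr|\prec H^{-1/16}.
\]
\end{lemma}

\begin{proof}
The event $\cE_{\ell-1}^c$ is negligible. On $\cE_{\ell-1}$, the conditional mean is $\frac12\int(G^{\ell-1}-I):S_\psi$, whose modulus is $\prec H^{-1/2}$. The conditional second moment is the integral over $x,y\in\Omega_0$ of
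\begin{equation}\label{eq:twopoint}
\EE\Bigl[\,\prod_{p=x,y}\one\{z(p)>0\}\,\nabla z(p)\transp S_\psi(p)\nabla z(p)\Bigm|\cF_{\ell-1}\Bigr],\qquad z=z_1^\ell .
\end{equation}
The same expression with $Z^\ell$ in place of $z$ integrates to $v_\ell(\psi)$. We compare the two at fixed $x,y$ by a coupling.

Let $\mathsf C^j$ be the Gram matrix of the columns of $[A^j(x)\ \,A^j(y)]$. It is the conditional covariance of $(\zeta^{j+1}_1(x),\zeta^{j+1}_1(y))$ given $\cF_j$. For $j\ge1$ it is, up to a constant matrix, an average of $H$ conditionally independent terms. So
\[
\Xi:=\sum_{j=1}^L\one_{\cE_{j-1}}\bigl|\mathsf C^j-\EE[\mathsf C^j\mid\cF_{j-1}]\bigr|\qquad\text{satisfies}\qquad\EE[\Xi]\prec H^{-1/2}.
\]

Fix a realisation in $\cE_{\ell-1}$. For each $j\le\ell$ we construct, on an auxiliary space, a centred pair $(\zeta(x),\zeta(y))$ with covariance $\mathsf C^{j-1}$ that is jointly Gaussian with $(\bar\zeta^j(x),\bar\zeta^j(y))$. Write $z(p):=\zeta(p)\hat p$ and
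\[
e_j:=\max_{p=x,y}\|z(p)-Z^j(p)\|_2,\qquad d_j:=\max_{p=x,y}\|\zeta(p)-\bar\zeta^j(p)\|_2 .
\]
For $j=1$ the covariances agree, and we take $e_1=d_1=0$. Since $\|Z^j(p)\|_2\ge\beta_0$, the signs of $z(p)$ and $Z^j(p)$ differ with probability at most $Ce_j$.

Given the coupling at level $j$, apply the map~\eqref{eq:limitrec} to both $\zeta$ and $\bar\zeta^j$, with the same $\mathcal W$ and $b$. This produces $\bar\zeta^{j+1}$, together with a pair $\tilde\zeta$ of covariance $\EE[\mathsf C^j\mid\cF_{j-1}]$. By sign symmetry and H\"older's inequality,
\begin{align*}
\|\tilde\zeta(p)\hat p-Z^{j+1}(p)\|_2&=\sqrt2\,\|z(p)_+-Z^j(p)_+\|_2\le e_j,\\
\|\tilde\zeta(p)-\bar\zeta^{j+1}(p)\|_2&\le\sqrt2\,\|\one\{z(p)>0\}(\zeta(p)-\bar\zeta^j(p))\|_2+C\|\bar\zeta^j(p)\|_4\,e_j^{1/4}\\
&\le d_j+C\Lambda^{1/2}e_j^{1/4}.
\end{align*}
Now write $\tilde\zeta$ as the square root of its covariance applied to a standard Gaussian vector. Applying $(\mathsf C^j)^{1/2}$ to the same vector defines the next pair $\zeta$. For positive semi-definite matrices, $\|P^{1/2}-P'^{1/2}\|_{\mathrm{op}}\le\|P-P'\|_{\mathrm{op}}^{1/2}$~\cite[Theorem~X.1.1]{Bhatia}. So this step adds at most $C\Xi^{1/2}$ to both distances.

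Summing over at most $\Lambda$ layers gives $e_\ell\prec\Xi^{1/2}$ and $d_\ell\prec\Xi^{1/2}+\Xi^{1/8}$. All the gradients have covariance at most $2I$. Hence~\eqref{eq:twopoint} differs from its infinite-width value by at most $C(d_\ell+e_\ell^{1/2})$. By Jensen's inequality, the expectation of this bound on $\cE_{\ell-1}$ is $\prec H^{-1/16}$, uniformly in $x,y$.
\end{proof}

\subsection{The central limit theorem}

We use the following case of Haeusler's theorem~\cite[Theorem~1]{Haeusler}. If $(X_i)$ is a finite martingale difference sequence, and $\mathcal V$ is the sum of its conditional variances, then
\begin{equation}\label{eq:haeusler}
d_{\mathrm{Kol}}\Bigl(\sum_iX_i,\,\Norm(0,1)\Bigr)\le C_0\Bigl(\sum_i\EE[X_i^4]+\EE\bigl[(\mathcal V-1)^2\bigr]\Bigr)^{1/5}
\end{equation}
for an absolute constant $C_0$.

\begin{theorem}[Gaussian curvature fluctuations]\label{thm:clt}
There is an absolute constant $c>0$ with the following property. Let $D\ge2$, $\beta_0>0$, $\beta\ge0$ and $0\ne\psi\in C_c^\infty(\RR^D)$. Then $\sigma_L(\psi)\ge\sigma_2(\psi)>0$, and for all $2\le L\le H^c$,
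\[
d_{\mathrm{Kol}}\Bigl(\frac{\sqrt H\,\mu(\psi)}{\sigma_L(\psi)},\,\Norm(0,1)\Bigr)\le CH^{-1/100},
\]
where $C$ depends only on $D,\beta_0,\beta,K$ and $\psi$. In particular, for fixed $L\ge2$, the finite-dimensional distributions of $\sqrt H\mu$ converge to those of the centred Gaussian generalised field with covariance
\[
(\psi,\psi')\longmapsto\sum_{\ell=2}^L\EE\bigl[M_\psi(Z_+^\ell)\,M_{\psi'}(Z_+^\ell)\bigr].
\]
\end{theorem}

\begin{proof}
Positivity is Proposition~\ref{prop:positive}. Put $Y_k^\ell:=M_\psi((z_k^\ell)_+)$ and
\[
X_{\ell,k}:=\frac{\one_{\cE_{\ell-1}}}{\sqrt H\,\sigma_L(\psi)}\bigl(Y_k^\ell-\EE[Y_k^\ell\mid\cF_{\ell-1}]\bigr),\qquad2\le\ell\le L,\quad k\le H .
\]
Given $\cF_{\ell-1}$, the neurons of layer $\ell$ are independent and identically distributed. So the $X_{\ell,k}$, in lexicographic order, are martingale differences. The first layer contributes nothing to $\cL(\psi)$, by~\eqref{eq:fold}, and neither does $\kappa I$. Hence~\eqref{eq:mart} shows that on $\cE$
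\[
\sum_{\ell,k}X_{\ell,k}=\frac{\sqrt H\,\cL(\psi)}{\sigma_L(\psi)} .
\]

On $\cE_{\ell-1}$ we have $G^{\ell-1}\preceq2I$, so $\EE[(Y_k^\ell)^4\mid\cF_{\ell-1}]\le C$. It follows that $\sum\EE[X_{\ell,k}^4]\le CL/H$ and $\mathcal V\le CL$. Lemma~\ref{lem:variance} now gives $\EE[(\mathcal V-1)^2]\prec H^{-1/16}$. By~\eqref{eq:haeusler}, the Kolmogorov distance for $\sqrt H\cL(\psi)/\sigma_L(\psi)$ is $\prec H^{-1/80}$.

The proof of Theorem~\ref{thm:lin} gives $\EE\bigl[\sqrt H\,|\mu(\psi)-\cL(\psi)|\bigr]\prec H^{-1/6}$. By Markov's inequality at level $H^{-1/12}$, and boundedness of the Gaussian density, passing from $\cL$ to $\mu$ adds $\prec H^{-1/12}$. The total is $\prec H^{-1/80}$, which is at most $CH^{-1/100}$ for a small absolute $c$. The last assertion follows from the Cram\'er--Wold device.
\end{proof}

\subsection{One random sign at large depth}

\begin{theorem}[Coherence]\label{thm:deep}
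Let $\beta=0$, and let $\mathsf m$ be as in~\eqref{eq:profile}. For every $\psi\in C_c^\infty(\RR^D)$,
\[
\lim_{L\to\infty}\frac{\sigma_L(\psi)^2}{L}=\Bigl(\int\psi\,\mathsf m\dd x\Bigr)^2 .
\]
If $L\to\infty$ and $L\le H^c$, with $c$ as in Theorem~\ref{thm:clt}, then for any test functions $\psi_1,\dots,\psi_n$,
\[
\sqrt{H/L}\,\bigl(\mu(\psi_i)\bigr)_{i\le n}\xrightarrow{d}\gamma\,\Bigl(\int\psi_i\,\mathsf m\dd x\Bigr)_{i\le n},\qquad\gamma\sim\Norm(0,1).
\]
If the $\psi_i$ are non-negative and non-zero, the probability that all $\mu(\psi_i)$ are positive tends to $1/2$, and so does the probability that all are negative.
\end{theorem}

\begin{proof}
Put $F(x):=(|x|^2+\beta_0^2)^{1/2}$ and $t(x,y):=(\ip xy+\beta_0^2)/(F(x)F(y))$. Then $|t(x,y)|<1$ for $x\neq y$. By homogeneity of the ramp,
\[
K_{\ell+1}(x,y)=F(x)F(y)\,\mathsf f^{\circ\ell}\bigl(t(x,y)\bigr),\qquad
\mathsf f(t):=\frac{\sqrt{1-t^2}+t(\pi-\arccos t)}{\pi},
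\]
where $\mathsf f$ is the arc-cosine map of~\cite{ChoSaul}. The Hermite expansion of the ramp shows that $\mathsf f$ is a power series with non-negative coefficients summing to $1$. It therefore maps the complex unit disc into itself. Since $t<\mathsf f(t)<1$ on $(-1,1)$, the iterates tend to $1$ there. By Vitali's theorem, their first two derivatives tend to $0$ on $(-1,1)$.

Hence, for $x\ne y$, the kernel $K_\ell$ and its derivatives $\nabla_x$, $\nabla_y$ and $\nabla_x\nabla_y$ converge to those of $F(x)F(y)$. At a single point, $Z^\ell(x)$ has variance $F(x)^2$, its covariance with $\nabla Z^\ell(x)$ is $F(x)\nabla F(x)$, and $\nabla Z^\ell(x)\sim\Norm(0,I)$, for every $\ell$. Consequently
\[
\bigl(Z^\ell(p),\nabla Z^\ell(p)\bigr)_{p=x,y}\xrightarrow{d}\bigl(\xi F(p),\,\xi\nabla F(p)+\eta_p\bigr)_{p=x,y},
\]
where $\xi\sim\Norm(0,1)$ and $\eta_p\sim\Norm(0,I-\nabla F(p)^{\otimes2})$, and $\xi,\eta_x,\eta_y$ are independent.

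Write $q:=\nabla F\transp S_\psi\nabla F$. Averaging over $\eta_x$ and $\eta_y$, we find that the infinite-width version of~\eqref{eq:twopoint} converges to
\[
\EE\Bigl[\one\{\xi>0\}\prod_{p=x,y}\bigl((\xi^2-1)\,q(p)+\tr S_\psi(p)\bigr)\Bigr].
\]
Now $\int\tr S_\psi=0$, $\int q=M_\psi(F)$ and $\EE[\one\{\xi>0\}(\xi^2-1)^2]=1$. Dominated convergence gives $v_\ell(\psi)\to M_\psi(F)^2$.

The Hessian of $F$ has the eigenvalue $1/F$ with multiplicity $D-1$, and one further eigenvalue $\beta_0^2/F^3$. By~\eqref{eq:MA}, $M_\psi(F)=\int\psi\,\mathsf m$. Taking Ces\`aro means proves the first assertion. The second follows by applying Theorem~\ref{thm:clt} to linear combinations of the $\psi_i$. The third follows because $\mathsf m>0$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

The scale $H^{-1}$ found in~\cite{Nelson} is special to one layer. It occurs because the linearised curvature of a single fold is zero, so that only the quadratic term remains. Once there are two layers, every new neuron carries a non-trivial Monge--Amp\`ere measure. These measures add up as a martingale and dominate the quadratic term. Parity still forces the mean to vanish, but it no longer determines the size or the law of the fluctuations.

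Several questions remain. Firstly, our limit theorems use smooth test functions and the intrinsic volume on bones. We have not treated indicators of windows or, for $D\ge3$, the Euclidean weighting of~\cite{Nelson}. Secondly, the exponents $c$, $2/3$ and $1/100$ are not claimed to be sharp. We expect Theorems~\ref{thm:clt} and~\ref{thm:deep} to hold whenever $L=o(H)$. When $L$ is proportional to $H$, the metric is no longer close to the identity and linearisation is unavailable. Thirdly, we have assumed Gaussian weights and fixed input dimension. Finally, the higher Lipschitz--Killing curvatures of~\cite{CMS} are polynomials in the Riemann tensor, and one may ask whether for deep networks they converge to higher Wiener chaoses.

\end{document}
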